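\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\peq{\preccurlyeq}
\def\pl{\langle\peq\rangle}
\def\nl{[\peq]}
\def\keep{\mathsf{keep}}
\def\meet{\mathsf{meet}}
\def\fip{\mathsf{fip}}
\def\inn{\mathsf{in}}
\def\sorts{\mathsf{sorts}}
\def\up{\mathrm{up}}
\def\out{\mathrm{out}}
\def\cl{\mathrm{cl}}
\def\ext{\mathrm{ext}}
\newcommand{\truth}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Evidence management in neighborhood structures:\\ from decidability to second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evidence logic reads a family of neighborhoods as the evidence an agent holds. Its dynamic version describes announcements and the addition, upgrade, removal and combination of evidence. We determine when this logic of evidence management is decidable or axiomatizable over uniform evidence models. Although the language has neither iteration nor quantification over updates, its logic is undecidable. The validities are recursively enumerable over all models, but not over finite ones. Once the modality for unreliable evidence is included, validity over flat models is recursively equivalent to validity in full second-order logic, so no effective calculus is complete for it. On the positive side, validity is decidable for all formulas in which no removal comes after a combination. In the language with unreliable evidence, a set of operations thus has a decidable logic exactly when it omits one of these two.
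\end{abstract}

\section{Introduction}

An agent who consults several sources holds a family of propositions, which may conflict with each other and may be false. In the evidence logic of van Benthem and Pacuit \cite{vBP}, this family is a system of neighborhoods, from which the agent's beliefs and plausibility order are derived. A main reason for recording the family is that one can then describe how it is \emph{managed}. Besides receiving hard announcements, the agent may add a piece of evidence, upgrade it above the others, remove the evidence for a proposition, or combine the pieces she has.

The static logic of evidence, belief and plausibility was axiomatized by van Benthem, Fern\'andez-Duque and Pacuit \cite{vBFP12,vBFP}. The results of \cite{vBP} on dynamics are \emph{relative} completeness theorems: recursion laws reduce the first four operations to increasingly rich static languages, while the logic of combination is left open. The conclusion of \cite{vBFP} asks how the logics arising from the dynamic analysis can be axiomatized, and what the complexity of such mixtures of neighborhood and relational modalities is. Complete dynamic logics have since been found for related semantics, based on topologies \cite{BBOS,BGG} or on orderings \cite{BO}. The operators needed for removal are close to instantial neighborhood logic \cite{INL}, and intersections of neighborhoods are studied in \cite{VK}. To our knowledge, none of this work decides whether evidence management as a whole has a decidable or axiomatizable logic.

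We answer this question for \emph{uniform} models, where the evidence is the same at all worlds, as is usual in this literature. Let $\L$ be the language of \cite{vBFP}, and $\L_U$ its extension with the modality $[U]$ for unreliable evidence proposed there. Write $\Uparrow$, $-$ and $\#$ for upgrade, removal and combination. We obtain the following results on validity.

\begin{center}
\begin{tabular}{lccc}
Language & All models & Flat models & Finite models\\
\hline
$\L[\Uparrow,-,\#]$ & $\Sigma^0_1$-complete & undecidable & not r.e.\\
$\L_U[-,\#]$ & $\Sigma^0_1$-complete & as second-order logic & not r.e.
\end{tabular}
\end{center}

\noindent The entries are unchanged when the remaining operations are added. We complement them with a decision procedure, over all models, for the formulas in which no removal lies in the scope of a combination. This covers the whole logic of the four operations for which \cite{vBP} gives recursion laws.

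The best-known undecidable dynamic epistemic logics iterate updates \cite{MM} or quantify over them \cite{FvD}. Here the cause is different. By combining evidence and then removing some of it, one can say that every intersection of evidence sets that meets $\alpha$ and $\beta$ also meets $\gamma$. This makes different sorts of evidence behave like the coordinates of a product. Flatness, which guarantees that each maximal consistent body of evidence is true somewhere, is a compactness condition, and we use it to force an interpreted Boolean algebra to be a power set.

Several of our tools are borrowed. The passage from products to first-order structures follows ideas from cylindric algebra \cite{Johnson,Maddux}, and the link between compactness and completeness of lattices goes back to Frink \cite{Frink}. Thomason \cite{Thomason} reduced second-order logic to modal consequence on frames. His reduction draws its strength from quantification over valuations, whereas ours concerns the truth of one formula in one model. The duplication of worlds in Section~\ref{rep} adapts a device from the representation theorem of \cite{vBFP}.

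\medskip
Section~\ref{logics} presents the logics. Section~\ref{undec} proves undecidability, and Section~\ref{flat} gives the interpretation of second-order logic. Section~\ref{rep} contains a representation theorem, from which recursive enumerability follows, and Section~\ref{dec} the decision procedure. Section~\ref{concl} lists the cases that we have not settled.

\section{Logics of evidence management}\label{logics}

\begin{definition}
The language $\L_U$ is given by the grammar
\[p\mid\neg\varphi\mid\varphi\wedge\varphi\mid[A]\varphi\mid[E]\varphi\mid[B]\varphi\mid\nl\varphi\mid[U]\varphi,\]
with $p$ ranging over countably many atoms, and $\L$ is its fragment without $[U]$. For $O\subseteq\{!,+,\Uparrow,-,\#\}$, the languages $\L[O]$ and $\L_U[O]$ also allow $[\circ\chi]\varphi$ for $\circ\in O\setminus\{\#\}$ and arbitrary formulas $\chi$, and $[\#]\varphi$ if $\#\in O$. Duals are written with angle brackets.
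\end{definition}

\subsection{Models and operations}

\begin{definition}
A {\bf model} is a triple $\M=\langle W,\E,V\rangle$, where $V$ is a valuation on $W$ and $\E$ is a family of non-empty subsets of $W$ with $W\in\E$. Put $\E[w]=\{X\in\E\mid w\in X\}$, and let $w\peq v$ iff $\E[w]\subseteq\E[v]$.

A {\bf scenario} is a maximal subfamily of $\E$ with the finite intersection property (fip). A point is {\bf best} if it lies in the intersection of a scenario. The model is {\bf flat} if every scenario has a non-empty intersection.\footnote{This is flatness as in \cite{vBFP12}, and as used for intended models in the proofs of \cite{vBFP}. For general models, \cite{vBFP} states a weaker condition: each evidence set meets the belief set. Theorem~\ref{thm-so} needs the condition given here, while Theorem~\ref{thm-undec} holds for either.}
\end{definition}

By Zorn's lemma, $\M$ is flat iff every subfamily of $\E$ with the fip has a common point. A point $w$ is best iff $\E[w]$ is itself a scenario. Hence
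\begin{equation}\label{best}
\begin{array}{c}
w\text{ is not best iff some }X\in\E\setminus\E[w]\\
\text{meets }\bigcap f\text{ for every finite }f\subseteq\E[w].
\end{array}
\end{equation}
Throughout, $\bigcap\varnothing=W$. Finite models are flat, and their best points are the $\peq$-maximal ones.

The five operations are those of \cite{vBP}. All but the last have a parameter $Q\subseteq W$.

\begin{center}
\begin{tabular}{lll}
Operation & New evidence & Precondition at $w$\\
\hline
announcement $!Q$ & $\{X\cap Q\mid X\in\E\}\setminus\{\varnothing\}$ & $w\in Q$\\
addition $+Q$ & $\E\cup\{Q\}$ & $Q\neq\varnothing$\\
upgrade ${\Uparrow}Q$ & $\{X\cup Q\mid X\in\E\}\cup\{Q\}$ & $Q\neq\varnothing$\\
removal $-Q$ & $\{X\in\E\mid X\not\subseteq Q\}$ & $Q\neq W$\\
combination $\#$ & $\{\bigcap f\mid f\subseteq\E\text{ finite}\}\setminus\{\varnothing\}$ & none
\end{tabular}
\end{center}

\noindent Announcement restricts the domain and the valuation to $Q$. The other operations leave both unchanged.

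\begin{definition}
Write $\truth\varphi$ for the truth set of $\varphi$ in $\M$. The Boolean clauses are as usual, and at a point $w$:
\begin{itemize}
\item $[A]\varphi$ holds iff $\truth\varphi=W$;
\item $[E]\varphi$ holds iff $X\subseteq\truth\varphi$ for some $X\in\E$;
\item $[B]\varphi$ holds iff every best point is in $\truth\varphi$;
\item $\nl\varphi$ holds iff $v\in\truth\varphi$ whenever $w\peq v$;
\item $[U]\varphi$ holds iff $X\subseteq\truth\varphi$ for every $X\in\E\setminus\E[w]$;
\item $[\circ\chi]\varphi$ holds iff the precondition of $\circ\truth\chi$ fails at $w$, or $\varphi$ holds at $w$ after this operation;
\item $[\#]\varphi$ holds iff $\varphi$ holds at $w$ after combination.
\end{itemize}
\end{definition}

Our lower bounds use $[U]$ only in the formula $[U]\bot$, which says that every piece of evidence is true at the current point.

\subsection{Sorts of evidence}

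We say that a set {\em meets} or {\em misses} a Boolean formula if it meets or misses its truth set. Observe that $[-\neg\alpha]$ retains exactly the evidence sets that meet $\alpha$.

Let $I$ be a finite set of {\em sorts} with $0\notin I$, and reserve an atom $n_i$ for each $i\in I\cup\{0\}$. An evidence set has {\em sort} $i\in I$ if it meets $n_0$ and misses $n_i$. It is {\em neutral} if it meets all these atoms. For $S\subseteq I$, let $\keep_S$ be the string of all operators $[-\neg n_i]$ with $i\in(I\cup\{0\})\setminus S$. We omit set braces in subscripts. Define
\begin{align*}
\sorts&:=\textstyle\bigwedge_{i\in I\cup\{0\}}\langle A\rangle n_i\wedge[-\neg n_0]\bigwedge_{i\ne j\in I}\neg[E](\neg n_i\wedge\neg n_j),\\
\inn_i&:=\keep_i\nl\neg n_i\wedge\keep_\varnothing\pl n_i,\\
\fip&:=\neg[E]n_0\wedge[{\Uparrow}n_0][-n_0][\#]\neg[E]n_0,\\
\meet(\alpha_1,\dots,\alpha_m;\beta)&:=[\#][-\neg\alpha_1]\cdots[-\neg\alpha_m]\neg[E]\neg\beta.
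\end{align*}

\begin{lemma}\label{tools}
In a model of $\sorts$, no set has two sorts, and:
\begin{enumerate}
\item $\keep_S$ retains exactly the neutral sets and the sets with a sort in $S$, and it preserves $\sorts$;
\item if $\inn_i$ holds at $w$, then $w$ belongs to a set of sort $i$;
\item $\fip$ holds iff every finite intersection of evidence sets meets $\neg n_0$;
\item for Boolean arguments, $\meet(\alpha_1,\dots,\alpha_m;\beta)$ holds iff every finite intersection of evidence sets that meets each $\alpha_j$ also meets $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 4 follow from the observation above. For item 2, some $n_i$-point lies in all neutral sets containing $w$, but not in all the neutral and sort $i$ sets containing $w$. For item 3, suppose that no evidence set is included in $\truth{n_0}$. Then the three operations can be executed, and they produce exactly the sets $\bigcap f\cup\truth{n_0}$ with $f\subseteq\E$ finite.
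\end{proof}

We write $w\peq_S v$ if $v$ lies in every set that contains $w$ and has a sort in $S$.

\section{Undecidability}\label{undec}

A {\em domino system} is a finite set $T$ with binary relations $R_h,R_v$. A {\em tiling} is a map $t:\mathbb N^2\to T$ such that $t(m,k)\,R_h\,t(m+1,k)$ and $t(m,k)\,R_v\,t(m,k+1)$ for all $m,k$. It is {\em periodic} if it factors through $(\mathbb Z/N)^2$ for some $N>0$. The set of systems with no tiling is $\Sigma^0_1$-complete \cite{Berger}, and it is recursively inseparable from the set of systems with a periodic tiling \cite{GK} (see also \cite{BGG}).

Given a domino system, take $I=\{h_0,h_1,v_0,v_1\}$, and atoms $a_j$ for columns, $b_l$ for rows and $c^t_{j,l}$ for cells. Here $t\in T$, and the indices $j,l$ are read modulo~2. Let $\theta$ be the conjunction of $\sorts$ and the following formulas, for all $j,l$:
\begin{description}
\item[D1] $\keep_{v_0,v_1}(\fip\wedge\langle B\rangle a_0)$ and $\keep_{h_0,h_1}(\fip\wedge\langle B\rangle b_0)$;
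\item[D2] $[A](a_j\to\inn_{h_j}\wedge\keep_{h_j,v_0,v_1}\pl a_{j+1})$ and\\ $[A](b_l\to\inn_{v_l}\wedge\keep_{v_l,h_0,h_1}\pl b_{l+1})$;
\item[D3] $\meet(a_j,b_l;\bigvee_t c^t_{j,l})$;
\item[D4] $\meet(c^t_{j,l},c^{t'}_{j+1,l};n_{h_j}\vee n_{v_l})$ for $(t,t')\notin R_h$, and\\ $\meet(c^t_{j,l},c^{t'}_{j,l+1};n_{h_j}\vee n_{v_l})$ for $(t,t')\notin R_v$.
\end{description}

\begin{lemma}\label{totiling}
If $\theta$ is satisfiable, then there is a tiling.
\end{lemma}

\begin{proof}
By D1, the family retained by $\keep_{v_0,v_1}$ has the fip, so it is its own unique scenario. Hence some $a_0$-point $p_0$ lies in {\em all} sets of sort $v_0$ or $v_1$. Given an $a_m$-point $p_m$ with this property, D2 yields a set $X_m\ni p_m$ of sort $h_m$ and an $a_{m+1}$-point $p_{m+1}\in X_m$ with the same property. Symmetrically, there are $b_k$-points $q_k$ lying in all sets of sort $h_0$ or $h_1$, and sets $Y_k\ni q_k,q_{k+1}$ of sort $v_k$.

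Put $X_{-1}=Y_{-1}=W$. The set $X_{m-1}\cap X_m\cap Y_{k-1}\cap Y_k$ contains $p_m$ and $q_k$. By D3 it contains a point $r_{m,k}$ satisfying $c^t_{m,k}$ for some $t$, which we take as $t(m,k)$. Now $X_m\cap Y_k$ contains $r_{m,k}$, $r_{m+1,k}$ and $r_{m,k+1}$, and it misses $n_{h_m}\vee n_{v_k}$. So D4 says that $t$ is a tiling.
\end{proof}

\begin{lemma}\label{fromtiling}
If there is a periodic tiling, then $\theta$ has a finite model.
\end{lemma}

\begin{proof}
Let $t$ have an even period $N$. For $m,k\in\mathbb Z/N$ and $i\in I\cup\{0\}$, take points $p_m$, $q_k$, $r_{m,k}$, $o_i$, whose only true atoms are $a_m$, $b_k$, $c^{t(m,k)}_{m,k}$, $n_i$, respectively. The evidence sets are $W$ and
\begin{align*}
X_m&=\{p_m,p_{m+1}\}\cup\{q_k,r_{m,k},r_{m+1,k}\mid k\in\mathbb Z/N\}\cup\{o_i\mid i\ne h_m\},\\
Y_k&=\{q_k,q_{k+1}\}\cup\{p_m,r_{m,k},r_{m,k+1}\mid m\in\mathbb Z/N\}\cup\{o_i\mid i\ne v_k\}.
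\end{align*}
Then $X_m$ has sort $h_m$, $Y_k$ has sort $v_k$, and only $W$ is neutral. D1 holds because $p_0$ lies in every $Y_k$ and $q_0$ in every $X_m$. D2 holds because $X_m$ is the only set of sort $h_m$ containing $p_m$, and likewise for $q_k$. D3 holds because an evidence set containing $p_m$ and $q_k$ contains $r_{m,k}$.

For D4, an intersection that misses $n_{h_j}\vee n_{v_l}$ is included in some $X_m\cap Y_k$ with $m\equiv j$ and $k\equiv l$. The only cells of parities $(j,l)$, $(j+1,l)$ and $(j,l+1)$ in this set are $r_{m,k}$, $r_{m+1,k}$ and $r_{m,k+1}$, and their tiles match.
\end{proof}

\begin{theorem}\label{thm-undec}
For each of $\L[\Uparrow,-,\#]$ and $\L_U[-,\#]$, validity is undecidable over every class of models that contains the finite ones. It is $\Sigma^0_1$-hard over all models, and it is not recursively enumerable over finite models.

The last claim also holds for the formulas of $\L[!,\Uparrow,-,\#]$ without $\nl$.
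\end{theorem}

\begin{proof}
For $\L[\Uparrow,-,\#]$, undecidability follows from the two lemmas and inseparability. The construction of Lemma~\ref{fromtiling} works for any tiling, with $\mathbb N$ in place of $\mathbb Z/N$, and this gives $\Sigma^0_1$-hardness. Finite satisfiability is recursively enumerable and undecidable, so finite validity is not recursively enumerable. For $\L_U[-,\#]$, replace D1 by $\langle A\rangle(a_0\wedge\keep_{v_0,v_1}[U]\bot)$ and its counterpart for $b_0$.

To avoid $\nl$, take new atoms $a'_j$ and replace the first half of D2 by
\begin{gather*}
\keep_I[A][!(a_j\vee a'_j)][B]\neg a'_j,\\
\keep_{h_{j+1},v_0,v_1}\meet(a_j;a'_j),\qquad\keep_{h_j,v_0,v_1}\meet(a_j;a_{j+1}).
\end{gather*}
Treat the second half symmetrically. Given an $a_j$-point $p$ of a finite model, choose $p'$ with $p\peq_I p'$ that is $\peq_I$-maximal in $\truth{a_j\vee a'_j}$. By the first formula, no such maximal point satisfies $a'_j$, so $p'$ satisfies $a_j$. If $p'$ were in no set of sort $h_j$, the second formula would give an $a'_j$-point $\peq_I$-above $p'$, which would be maximal too. So $p'$ is in a set of sort $h_j$. The third formula gives an $a_{j+1}$-point $p''$ with $p'\peq_{h_j,v_0,v_1}p''$. Thus the proof of Lemma~\ref{totiling} goes through, replacing $p_m$ by $p'_m$ at each step.

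In Lemma~\ref{fromtiling}, add for each $m$ an $a'_m$-point that belongs to the same evidence sets as $p_m$ except for $X_m$, and do the same for rows. The new formulas then hold, and the others are unaffected.
\end{proof}

In particular, no effective system of recursion laws can reduce evidence management to a decidable static logic. Over finite models, even the basic modalities $[A]$, $[E]$, $[B]$ of \cite{vBP} have a dynamic logic with no complete effective calculus.

\section{Flatness and second-order logic}\label{flat}

Second-order satisfiability reduces to monadic second-order satisfiability over finite relational vocabularies: relativize to a unary predicate, and code tuples by a pairing relation on an infinite domain. Given a monadic sentence, let $\eta$ be the first-order sentence saying that $\le$ is the order of a non-trivial atomic Boolean algebra, and that the given sentence holds when individuals range over atoms and sets over all elements. We identify an element with the set of atoms below it, and call the algebra {\em full} if every set of atoms is an element. The monadic sentence is satisfiable iff $\eta$ has a full model. We shall compute a formula $\Theta\in\L_U[-,\#]$ that has a flat model under the same condition.

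\subsection{The formula}

Let $r\ge2$ bound the arities in $\eta$, which we take to be positive. Choose $k\ge3r$ such that the variables of $\eta$ are among $x_1,\dots,x_k$. Let $\Gamma$ consist of the subformulas of $\eta$, all atomic formulas in these variables, and the formulas $\exists x_j\,(x_i=x_j)$. We take $\neg,\wedge,\exists$ as primitive.

Put $K=\{1,\dots,k\}$ and $I=K\cup\{\uparrow,\downarrow\}$. Partition $I$ into $S_1=\{1,\uparrow\}$, $S_2=\{2,\downarrow\}$, and $S_j=\{j\}$ for $j\ge3$. A set of sort $j$ will fix the value of $x_j$. A set of sort $\uparrow$ will give a lower bound for $x_1$, and one of sort $\downarrow$ an upper bound for $x_2$.

We use atoms $c,z_0,z_1$, atoms $w_j$ for $j\in K$, and atoms $p_\psi$ for $\psi\in\Gamma$. Points satisfying $c$ are {\em cells}. Put $\delta_0=c$ and $\delta_1=c\wedge p_{x_1\le x_2}$. Let $\beta$ be a Boolean formula in the $p_\psi$ which says that they respect $\neg$ and $\wedge$, that their values on atomic formulas are realized by some assignment in some first-order structure, and that $p_\eta$ and all $p_{\exists x_j(x_i=x_j)}$ are true.

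The formula $\Theta$ says that the following hold everywhere, for $j\in K$ and $e\in\{0,1\}$:
\begin{description}
\item[F1] $\sorts$, \ $\keep_\varnothing[U]\bot$, \ $\langle A\rangle c$, \ $c\to\beta$;
\item[F2] $\langle A\rangle z_e$, \ $[-\neg z_e][E](z_e\vee\delta_e)$, \ $\delta_e\to[-\neg z_e][U]\bot$,\\ $[-\neg n_0][-\neg z_e]\bigwedge_{i\in I}\neg[E]\neg n_i$;
\item[F3] $c\to\inn_j\wedge\keep_{S_j}\pl w_j$, \ $w_j\to\keep_{I\setminus S_j}[U]\bot$;
\item[F4] $\keep_I\,\meet(w_1,\dots,w_k;c)$;
\item[F5] $\keep_J\,\meet(c\wedge p_\psi,c\wedge\neg p_\psi;\bigvee_{i\in J}n_i)$, for each atomic $\psi$, where $J$ is the set of indices of its variables;
\item[F6] $c\to\big(p_{\exists x_j\psi}\leftrightarrow\keep_{K\setminus\{j\}}\pl(c\wedge p_\psi)\big)$, for $\exists x_j\psi\in\Gamma$;
\item[F7] $c\wedge p_{x_1\le x_3}\to\keep_{\uparrow,3}\pl(c\wedge p_{x_1=x_3})$,\\ $c\wedge p_{x_1=x_3}\to\keep_{\uparrow,3}\nl(c\to p_{x_3\le x_1})$;
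\item[F8] $c\wedge p_{x_3\le x_2}\to\keep_{\downarrow,3}\pl(c\wedge p_{x_2=x_3})$,\\ $c\wedge p_{x_2=x_3}\to\keep_{\downarrow,3}\nl(c\to p_{x_2\le x_3})$.
\end{description}

\begin{lemma}\label{fromfull}
If $\eta$ has a full model, then $\Theta$ has a flat model.
\end{lemma}

\begin{proof}
Let the full model have domain $\mathbb B=\wp(A)$. The cells are the tuples $\bar a\in\mathbb B^k$, with $p_\psi$ true at those that satisfy $\psi$. Add a $w_j$-point $(j,a)$ for all $j\in K$ and $a\in\mathbb B$, one $n_i$-point for each $i\in I\cup\{0\}$, and one $z_e$-point for each $e$. For $H\subseteq\mathbb B$ put
\[X_j(H)=\{\bar a\mid a_j\in H\}\cup\{(j,a)\mid a\in H\}\cup\{(l,a)\mid l\ne j,\ a\in\mathbb B\}.\]
For each $a\in\mathbb B$, take $X_j(\{a\})$ for sort $j$, $X_1(\{b\mid a\le b\})$ for sort $\uparrow$, and $X_2(\{b\mid b\le a\})$ for sort $\downarrow$. Give each of these sets its sort $i$ by adding the $n_{i'}$-points for all $i'\ne i$. The remaining evidence sets are $W$ and $Z_e=\truth{z_e\vee\delta_e}$ for $e=0,1$.

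F1 is immediate, and F2 holds since only $W$ and $Z_e$ meet $z_e$. The witness for F3 at $\bar a$ is $(j,a_j)$. F4 holds since a sorted set containing $(1,a_1),\dots,(k,a_k)$ contains $\bar a$. In F5, an intersection missing all $n_i$ with $i\in J$ has a factor of each sort in $J$, so its cells agree on those coordinates. F6--F8 hold because, on cells, $\peq_j$ is equality at coordinate $j$, $\peq_\uparrow$ is $\le$ at coordinate 1, and $\peq_\downarrow$ is $\ge$ at coordinate 2.

For flatness, let $\X\subseteq\E$ have the fip. If it contains no $Z_e$, the $n_0$-point is in $\bigcap\X$. If it contains no sorted set, it is finite. Otherwise its trace on the cells has the fip, since $Z_e$ meets a sorted set only in cells. This trace consists of closed subsets of the compact space $(2^A)^k$, so it has a common point.
\end{proof}

\subsection{Recovering a first-order structure}

Fix a flat model of $\Theta$. By F1 its only neutral set is $W$, so the plausibility order after $\keep_S$ is exactly $\peq_S$.

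\begin{lemma}\label{mix}
\begin{enumerate}
\item Let $\X$ be a family of sorted sets all of whose finite intersections meet $\delta_e$. Then $\bigcap\X$ meets $\delta_e$.
\item For all cells $s_1,\dots,s_k$ there is a cell $s$ with $s_j\peq_{S_j}s$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1 we may assume $\X\ne\varnothing$. By F2, some evidence set $Z$ meets $z_e$ and satisfies $\truth{\delta_e}\subseteq Z\subseteq\truth{z_e\vee\delta_e}$. By flatness, $\X\cup\{Z\}$ has a common point. The last formula of F2 says that sorted sets miss $z_e$, so this point satisfies $\delta_e$.

For item 2, let $\X$ consist, for each $j$, of the sets that contain $s_j$ and have a sort in $S_j$. By F3 there is a $w_j$-point $\peq_{S_j}$-above $s_j$, and it lies in every set with a sort outside $S_j$. Hence $\bigcap\X$ meets each $w_j$. By F4 all finite intersections from $\X$ meet $c$, and item 1 applies.
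\end{proof}

We say that the cell $s$ of item 2 {\em mixes} the $s_j$. Coordinates that are not mentioned may be filled with arbitrary cells.

\begin{lemma}\label{structure}
There are a model $\mathfrak A$ of $\eta$ and surjections $\nu_1,\dots,\nu_k$ from the cells onto its domain such that, for all cells $s,s'$ and all $\psi\in\Gamma$:
\begin{enumerate}
\item if $s\peq_j s'$, then $\nu_j(s)=\nu_j(s')$;
\item $p_\psi$ holds at $s$ iff $\mathfrak A\models\psi[\nu_1(s),\dots,\nu_k(s)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs $(j,s)$ of an {\em index} $j\in K$ and a cell. Let $\psi$ be atomic, with variables indexed by $J$. Say that $\psi$ {\em holds of} the pairs $(j,s_j)$, $j\in J$, if $p_\psi$ is true at a cell $s$ with $s_j\peq_j s$ for all $j\in J$. Such cells exist by mixing. They all agree on $p_\psi$: by F3 there are sets $X_j\ni s_j$ of sort $j$, and F5 applies to $\bigcap_{j\in J}X_j$. Given pairs with distinct indices, one mix serves for all atomic formulas in the corresponding variables. By $\beta$, the atomic formulas holding of these pairs therefore obey the laws of equality.

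Call two pairs with indices $i\ne j$ {\em partners} if $x_i=x_j$ holds of them. Partnership is symmetric, and it is transitive on triples with three distinct indices. By $\beta$ and F6, each pair has a partner at every other index.

Write $\omega\sim\omega'$ if $\omega,\omega'$ have a common partner. By passing to a partner of this common partner, we find one at every index other than theirs. It follows that each partner $\rho$ of $\omega$ whose index differs from that of $\omega'$ is a partner of $\omega'$: take a common partner at an index different from those of $\omega,\omega',\rho$, and use transitivity twice. Consequently $\sim$ is an equivalence relation, it coincides with partnership on pairs with distinct indices, and each class has members of every index.

The domain of $\mathfrak A$ is the set of classes, and $\nu_j(s)$ is the class of $(j,s)$. Let a relation hold of a tuple of classes if a corresponding atomic formula holds of representatives. This is well defined. Indeed, two choices of formula and representatives use at most $2r$ indices, so there is a third choice using only new indices, and the laws of equality make both agree with the third.

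If $s\peq_j s'$, then every partner of $(j,s')$ is a partner of $(j,s)$, which proves item 1. Item 2 holds for atomic formulas by construction, and the Boolean steps follow from $\beta$. If $p_{\exists x_j\psi}$ holds at $s$, then F6 and item 1 supply a witness in $\mathfrak A$. Conversely, let $\nu_j(s')$ be a witness in $\mathfrak A$. Mix $s'$ at coordinate $j$ with $s$ at all other coordinates. The result satisfies $p_\psi$ by the induction hypothesis, so F6 gives $p_{\exists x_j\psi}$ at $s$. Finally, $\mathfrak A\models\eta$ by $\beta$.
\end{proof}

\subsection{Recovering the power set}

Call a cell $s$ {\em $\uparrow$-tight} if $\nu_1(s)\le\nu_1(s')$ for all cells $s'$ with $s\peq_\uparrow s'$. Call it {\em $\downarrow$-tight} if $\nu_2(s')\le\nu_2(s)$ for all cells $s'$ with $s\peq_\downarrow s'$.

\begin{lemma}\label{tight}
Let $s$ be a cell and $a\in\mathfrak A$. If $\nu_1(s)\le a$, there is an $\uparrow$-tight cell $t$ with $s\peq_\uparrow t$ and $\nu_1(t)=a$. If $a\le\nu_2(s)$, there is a $\downarrow$-tight cell $t$ with $s\peq_\downarrow t$ and $\nu_2(t)=a$.
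\end{lemma}

\begin{proof}
Mix $s$ at coordinate 1 with a cell of $\nu_3$-value $a$ at coordinate 3. The first formula of F7, applied to the mix, gives a cell $t$ with $s\peq_\uparrow t$ and $\nu_1(t)=\nu_3(t)=a$. Suppose that $t\peq_\uparrow t'$, and let $t''$ mix $t'$ at coordinate 1 with $t$ at coordinate 3. Then $t\peq_{\uparrow,3}t''$, so the second formula gives $a=\nu_3(t'')\le\nu_1(t'')=\nu_1(t')$. The other claim follows in the same way from F8.
\end{proof}

Flatness provides an upper bound for a chain of cells, but the value of this bound may be too large. The sort $\downarrow$ lets us correct it.

\begin{lemma}\label{chain}
Let $C$ be a non-empty $\peq_\uparrow$-chain of $\uparrow$-tight cells, and let $H=\bigcup_{s\in C}\nu_1(s)$, a set of atoms. Some cell $u$ is $\peq_\uparrow$-above all of $C$ and has $\nu_1(u)=H$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of $\delta_1$-cells that are $\peq_\uparrow$-above all of $C$. We first show:
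\begin{quote}
$(*)$ if $t$ is a cell and $H\subseteq\nu_2(t)$, then $t\peq_\downarrow u$ for some $u\in Q$.
\end{quote}
Let $\X$ consist of the $\uparrow$-sets containing a member of $C$ and the $\downarrow$-sets containing $t$. Any finitely many of these $\uparrow$-sets contain a common $s\in C$. A mix of $s$ at coordinate 1 with $t$ at coordinate 2 lies in them and in all the $\downarrow$-sets of $\X$. It satisfies $\delta_1$, because $\nu_1(s)\subseteq H\subseteq\nu_2(t)$. So Lemma~\ref{mix}.1 gives $(*)$.

Taking $t$ with $\nu_2(t)$ the top element shows that $Q\ne\varnothing$. By Lemma~\ref{mix}.1 again, each non-empty $\peq_\downarrow$-chain in $Q$ has an upper bound in $Q$. By Zorn's lemma, $Q$ has a $\peq_\downarrow$-maximal element $u$. Since the members of $C$ are tight, $H\subseteq\nu_1(u)\subseteq\nu_2(u)$.

Suppose that $\nu_2(u)$ contains an atom $a\notin H$. Lemma~\ref{tight} gives a $\downarrow$-tight $t$ with $u\peq_\downarrow t$ and $\nu_2(t)=\nu_2(u)\setminus\{a\}$. By $(*)$ there is $u'\in Q$ with $t\peq_\downarrow u'$, and maximality gives $u'\peq_\downarrow u$. Thus $t\peq_\downarrow u$, and so $\nu_2(u)\subseteq\nu_2(t)$, a contradiction. Hence $H=\nu_1(u)=\nu_2(u)$.
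\end{proof}

\begin{theorem}\label{thm-so}
If $O$ contains $-$ and $\#$, then validity for $\L_U[O]$ over flat models is many-one equivalent to validity in full second-order logic.
\end{theorem}

\begin{proof}
We show that $\mathfrak A$ is full. Let $G$ be any set of atoms, and consider the $\uparrow$-tight cells $s$ with $\nu_1(s)\subseteq G$. There is one with value $\varnothing$ by Lemma~\ref{tight}. Every non-empty $\peq_\uparrow$-chain of such cells has an upper bound among them, by Lemmas~\ref{chain} and~\ref{tight}. Let $s$ be a maximal one. If there were $a\in G\setminus\nu_1(s)$, Lemma~\ref{tight} would give an $\uparrow$-tight $t$ with $s\peq_\uparrow t$ and $\nu_1(t)=\nu_1(s)\cup\{a\}$. By maximality $t\peq_\uparrow s$, contradicting the tightness of $t$. So $G=\nu_1(s)$.

Together with Lemma~\ref{fromfull}, this shows that $\Theta$ has a flat model iff $\eta$ has a full one, which is the lower bound. For the upper bound, flatness and the truth clauses can be written in higher-order logic, whose validity problem reduces effectively to that of second-order logic \cite{Hintikka}.
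\end{proof}

\begin{corollary}
No effective calculus is sound and complete for $\L_U[-,\#]$ over flat models. Moreover, there is a formula of this language which, provably in {\rm ZFC}, is valid over flat models iff the continuum hypothesis holds.
\end{corollary}

\begin{proof}
Second-order validity is not recursively enumerable, and the continuum hypothesis is equivalent to the validity of a second-order sentence.
\end{proof}

\section{The representation theorem}\label{rep}

We now return to the class of all models. Both of our upper bounds rest on isolating the finite amount of information about a model that a dynamic formula can use.

\subsection{Descriptions}

A {\em colored model} is a model with a map from $W$ onto a finite set of colors. A {\em block} is a union of color classes; we identify it with a set of colors. The {\em profile} of a set is the least block including it. From now on $S$ denotes a set of blocks, and $\E_S$ is the family of evidence sets with profile in $S$. We use a formal point $\infty\notin W$, which counts as belonging to every evidence set, so that $\E_S[\infty]=\E_S$.

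\begin{definition}
For $w\in W\cup\{\infty\}$ and $A\subseteq W$, define:
\begin{itemize}
\item $\up_S(w,A)$ iff $\bigcap\E_S[w]$ meets $A$;
\item $\out_S(w)$ iff $\E_S[w]\ne\E_S$;
\item $\cl_S(w,A)$ iff $\bigcap f$ meets $A$ for every finite $f\subseteq\E_S[w]$;
\item $\ext_S(w,A)$ iff $\cl_S(w,X\cap A)$ for some $X\in\E_S\setminus\E_S[w]$.
\end{itemize}
The {\bf type} of $w$ consists of its color, if $w\in W$, and the values of these predicates for all $S$ and all blocks $A$. The {\bf trace} of a finite $f\subseteq\E$ consists of the set of profiles of its members and the profile of $\bigcap f$. The {\bf description} of the model consists of the set of types of its points, the type of $\infty$, and the set of traces.
\end{definition}

Let $\sigma$ be a sequence of operations whose parameters are blocks. We assume that it is {\em executable}: each parameter is a subset of the current domain and meets the precondition at some point. Write $\M^\sigma$ for the resulting model and $\E^\sigma$ for its evidence. Write $\G^\cap$ for the closure of a family $\G$ under binary intersections.

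\begin{lemma}\label{normal}
From $\sigma$ and the set of colors one can compute blocks $D,P$ and sets of blocks $S,\C$ such that $\M^\sigma$ has domain $D\in\C$ and
\[\G\subseteq\E^\sigma\subseteq\G^\cap,\qquad\text{where }\ \G=\{(X\cup P)\cap D\mid X\in\E_S\}\cup\C.\]
If $\#$ does not occur in $\sigma$, then $\E^\sigma=\G$.
\end{lemma}

\begin{proof}
Start with $D=W$, $P=\varnothing$, $\C=\{W\}$, and all non-empty blocks in $S$. Update these as follows.
\begin{itemize}
\item $!Q$: set $D=Q$, intersect the members of $\C$ with $Q$ and discard $\varnothing$, and keep those $\tau\in S$ for which $\tau\cup P$ meets $Q$.
\item $+Q$: add $Q$ to $\C$.
\item ${\Uparrow}Q$: replace $P$ and each member of $\C$ by its union with $Q$, and add $Q$ to $\C$.
\item $-Q$: keep those $C\in\C$ with $C\not\subseteq Q$, and those $\tau\in S$ with $(\tau\cup P)\cap D\not\subseteq Q$.
\item $\#$: change nothing.
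\end{itemize}
The claims are preserved because $Y\mapsto Y\cap Q$ and $Y\mapsto Y\cup Q$ commute with intersections, and because all factors of an intersection survive an announcement or removal if the intersection does.
\end{proof}

\begin{lemma}\label{clauses}
In this notation, let $w\in D$ and let $A\subseteq D$ be a block. Put $C_w=\bigcap\{C\in\C\mid w\in C\}$. Let $w^*=\infty$ if $w\in P$, and $w^*=w$ otherwise. With the four predicates evaluated in $\M$, the following hold in $\M^\sigma$.
\begin{enumerate}
\item Some point of $A$ is $\peq$-above $w$ iff $P\cap C_w\cap A\ne\varnothing$ or $\up_S(w^*,C_w\cap A)$.
\item Some evidence set omits $w$ and meets $A$ iff some member of $\C$ does, or $\out_{S'}(w^*)$, where $S'=\{\tau\in S\mid\tau\cup P\text{ meets }A\}$.
\item The point $w$ is not best iff one of the following holds:
\begin{itemize}
\item for some $C\in\C$ omitting $w$, $P\cap C_w\cap C\ne\varnothing$ or $\cl_S(w^*,C_w\cap C)$;
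\item $P\cap C_w\ne\varnothing$ and $\out_S(w^*)$;
\item $\ext_S(w^*,C_w)$.
\end{itemize}
\item Whether some evidence set is included in $A$ can be computed from the traces of $\M$. If no removal follows a combination in $\sigma$, it depends only on which profiles occur in $\E$, on the values of $\cl$ at $\infty$, and on which combinations of a color with values of $\cl$ occur at points of $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
An intersection omits $w$ iff one of its factors does. So, using \eqref{best} for item 3, the first three conditions are the same for $\E^\sigma$ as for $\G$. The set $(X\cup P)\cap D$ contains $w$ iff $X\in\E_S[w^*]$. Each finite intersection of members of $\G$ containing $w$ includes one of the form $(\bigcap f\cup P)\cap C_w$, with $f\subseteq\E_S[w^*]$ finite. Items 1--3 follow by substituting these sets.

Item 4 is immediate if $\sigma$ has no $\#$. Otherwise, let $P_0,S_0,\C_0$ be the data at the last $\#$. The evidence just after it is the family $\mathcal Y$ of non-empty sets
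\[Y=(\textstyle\bigcap f\cup P_0)\cap C\qquad(f\subseteq\E_{S_0}\text{ finite},\ C\in\C_0^\cap).\]
The profiles of these sets are determined by the traces. Applying Lemma~\ref{normal} to $\mathcal Y$ and the rest of $\sigma$ gives $\E^\sigma=\{(Y\cup P_1)\cap D\mid Y\in\mathcal Y_{S_1}\}\cup\C_1$, which proves the first claim.

If no removal follows, then $S_1$ is cut down only by announcements. Each of these either imposes nothing or requires the profile to meet the new domain. Since domains decrease, $S_1$ consists of the profiles meeting a single block $D'$. Apart from conditions on blocks, it remains to determine whether some $Y$ as above meets $D'$ and misses $A'=D\setminus A$. For a given $C$ this requires $P_0\cap C\cap A'=\varnothing$. If $P_0\cap C$ meets $D'$, it then amounts to the failure of $\cl_{S_0}(\infty,C\cap A')$. Otherwise it amounts to the failure of $\cl_{S_0}(v,C\cap A')$ for some $v\in C\cap D'$.
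\end{proof}

Fix a formula $\varphi$ of the full language. As colors we use sets consisting of atoms of $\varphi$ and occurrences of subformulas in $\varphi$, and we read the valuation off the colors. For an occurrence $\psi$, let $A_\psi$ be the block of points whose color contains it. The {\em context} of $\psi$ is the sequence of dynamic operators in whose scope it lies, with each parameter $\chi$ read as $A_\chi$. A parameter is not in the scope of its own operator. The coloring is {\em correct} if, for every occurrence $\psi$ with an executable context $\sigma$, the block $A_\psi$ is the truth set of $\psi$ in $\M^\sigma$. Every model has a correct coloring.

\begin{lemma}\label{good}
From $\varphi$ one can compute a finite set of descriptions, called {\em good}, such that a colored model has a good description iff its coloring is correct and $A_\varphi\ne\varnothing$. Hence $\varphi$ is satisfiable iff some good description is realized.
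\end{lemma}

\begin{proof}
By induction on formulas, a coloring is correct iff each $A_\psi$ with an executable context arises from the blocks of the immediate subformulas by the relevant truth clause. For atoms, connectives, $[A]$ and dynamic operators, this is a Boolean condition on blocks. For the other modalities it can be read off the description, by Lemma~\ref{clauses}. There are only finitely many possible descriptions to test.
\end{proof}

\subsection{From weak models to intended models}

Descriptions refer to finite families, which first-order logic cannot define. We therefore relax this notion.

\begin{definition}
A {\bf weak model} is a colored model together with a set $\mathcal H$ of subfamilies of $\E$ that contains the finite ones and is closed under binary unions and under the maps $h\mapsto h\cap\E_S$. Its description is defined as before, with members of $\mathcal H$ in place of finite families.
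\end{definition}

\begin{theorem}\label{thm-rep}
The description of a weak model is the description of a colored model. Consequently, the valid formulas of $\L_U[!,+,\Uparrow,-,\#]$ are recursively enumerable.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of pairs $(h,X)$ with $X\in h\in\mathcal H$, where all members of $h$ have the same profile. Put $W'=W\times\{0,1\}^\Lambda$, colored through the projection to $W$. The evidence sets are, for $\lambda=(h,X)\in\Lambda$ and $e\in\{0,1\}$,
\[X^{\lambda,e}=\{(w,g)\mid w\in\textstyle\bigcap h,\text{ or }w\in X\text{ and }g(\lambda)=e\}.\]
This set has the profile of $X$. Write $\hat Y=Y\times\{0,1\}^\Lambda$. Taking $h=\{X\}$ shows that each $\hat X$ is an evidence set, and in general $X^{\lambda,0}\cap X^{\lambda,1}=\widehat{\bigcap h}$.

Given $h\in\mathcal H$, split it by profile and take two such sets for each part. This yields a finite family $h^\sharp$ with the same profiles as $h$ and with intersection $\widehat{\bigcap h}$.

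Conversely, given a finite family $f$ of sets $X^{\lambda,e}$, form $f^\flat\in\mathcal H$ as follows. For each $\lambda=(h,X)$ that occurs in $f$, include all of $h$ if $\lambda$ occurs with both values of $e$, and only $X$ otherwise. Then $f^\flat$ has the same profiles as $f$. Since the values $g(\lambda)$ can be chosen independently, $\bigcap f$ projects onto $\bigcap f^\flat$. Thus the two structures have the same traces.

We check that $(w,g)$ has the type of $w$; the same arguments apply to $\infty$.

If $X^{\lambda,e}$ omits $(w,g)$, then some member of $h$ omits $w$. If $X$ omits $w$, then $\hat X$ omits $(w,g)$. This settles $\out$.

If $v$ witnesses $\up_S(w,A)$, then $(v,g)$ is a witness at $(w,g)$. A witness at $(w,g)$ projects to one at $w$, by the sets $\hat X$.

For $\cl$, note that $w\in\bigcap h$ implies $(w,g)\in\bigcap h^\sharp$, and that $(w,g)\in\bigcap f$ implies $w\in\bigcap f^\flat$. For the same reason, if $X$ witnesses $\ext_S(w,A)$, then $\hat X$ is a witness at $(w,g)$.

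Finally, suppose that $\ext_S(w,A)$ fails, and that $X^{\lambda,e}$ has its profile in $S$ and omits $(w,g)$, where $\lambda=(h,X)$. We must make $X^{\lambda,e}$ disjoint from $\hat A$ by intersecting it with finitely many sets that contain $(w,g)$ and have profiles in $S$. If $w\notin X$, take $h_0\in\mathcal H$ with $h_0\subseteq\E_S[w]$ and $X\cap A\cap\bigcap h_0=\varnothing$, and use $h_0^\sharp$. If $w\in X$, then $(w,g)\in X^{\lambda,1-e}$, and some $X_1\in h$ omits $w$. As $X^{\lambda,0}\cap X^{\lambda,1}\subseteq\hat X_1$, we may use $X^{\lambda,1-e}$ together with the family $h_0^\sharp$ obtained for $X_1$.

Being a weak model with a given description is expressed by a computable first-order sentence, with sorts for $W$, $\E$ and $\mathcal H$. So the last claim follows from Lemma~\ref{good} and the completeness of first-order logic.
\end{proof}

\section{Decidability}\label{dec}

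Call a formula of the full language {\em tame} if no removal occurs in the scope of a combination. We show that satisfiable tame formulas have models which can be presented on a tree.

\subsection{Tree models}

We work on the tree $\mathbb N^{<\omega}$. Its root plays the part of $\infty$, and the set $W'$ of all other nodes is the domain.

\begin{definition}
Fix a finite set of colors, a finite set of {\bf kinds} $i$, and a non-empty set $\tau_i$ of colors for each kind. A {\bf labeling} consists of a surjective coloring of $W'$ and, for each $i$, sets of nodes $L_i$, $H_i$, $J_i$ and $F_i\subseteq G_i$, with the root in $L_i$. A child of a node is an {\bf $i$-child} if it is in $G_i$, and a {\bf firm} one if it is in $F_i$.

A set of nodes is {\bf $i$-closed} if it includes $L_i$ and, with each node, contains all its firm $i$-children and all but finitely many of its $i$-children.

An {\bf $i$-seed} is the empty set, a singleton subset of $H_i$, or the set of all children in $J_i$ of one node. Its {\bf region} is the least set that includes the seed and $L_i$ and contains all $i$-children of its members.

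Let $\K_i$ be the family of $i$-closed sets that are covered by finitely many regions of $i$-seeds. Let $\E'_i$ consist of the members of $\K_i$ with profile $\tau_i$. The labeling is {\bf admissible} if each member of $\K_i$ is the intersection of two members of $\E'_i$. Its {\bf tree model} then has the evidence $\{W'\}\cup\bigcup_i\E'_i$, with the root deleted from each set.
\end{definition}

Each $\K_i$ is closed under binary intersections. So for an admissible labeling, $\K_i=(\E'_i)^\cap$. It follows that $\up$, $\out$, $\cl$ and $\ext$ can be evaluated using the families $\K_i$ with $\tau_i\in S$, in place of the evidence sets with profile in $S$.

\begin{lemma}\label{rabin}
Given the kinds, the sets $\tau_i$ and a description, it is decidable whether some tree model has that description.
\end{lemma}

\begin{proof}
The monadic second-order theory of $\mathbb N^{<\omega}$ with the prefix and lexicographic orders is decidable \cite{Rabin}. In this theory one can say that a set is finite, since this holds iff the lexicographic order and its converse both well-order it. A labeling is a finite tuple of sets. A finite collection of seeds is given by two finite sets of nodes, so membership in $\K_i$ and admissibility are definable. Finite intersections of evidence sets are the intersections of at most one member of each $\K_i$. Hence traces and types are definable too, and the existence of the required labeling is expressed by one sentence.
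\end{proof}

\begin{lemma}\label{tree}
If a tame formula $\varphi$ is satisfiable, then some tree model has a good description. The number of kinds can be bounded by a computable function of $\varphi$.
\end{lemma}

\begin{proof}
Let $\M$ have a good description. We may assume that $W$ and $\E$ are countable, by taking a countable elementary substructure of the structure with sorts for points, evidence sets and finite families.

For each occurrence $[B]\psi$ that is false in its executable context $\sigma$, choose a best point of $\M^\sigma$ outside $A_\psi$. Call these points {\em named}. The {\em kind} of $X\in\E$ consists of its profile and the set of named points in it. We use the kinds that occur, whose number is computably bounded. Let $\E_i$ be the family of sets of kind $i$, let $\tau_i$ be their profile, and fix $X_i\in\E_i$.

\paragraph{The labeling.} We define, level by level, a map $\pi$ sending the root to $\infty$ and all other nodes into $W$. Nodes inherit their colors through $\pi$. Recall that $\infty$ counts as a member of every evidence set. Put $L_i=\pi^{-1}(\bigcap\E_i)$ and $H_i=\pi^{-1}(\bigcup\E_i)$. For each $a\in H_i$, choose $X_{a,i}\in\E_i$ containing $\pi(a)$.

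Finitely many evidence sets are {\em tracked} at a node $a$. They are the $X_i$, the $X_{b,i}$ for $b$ equal to $a$ or an ancestor of $a$, and the witnesses chosen in the third clause below at proper ancestors of $a$.

Let $w=\pi(a)$. For each true statement of one of the following forms, with $A$ a block, give $a$ an infinite sequence of children, mapped to points $v_0,v_1,\ldots$ of $A$. They are $i$-children exactly for those $i$ with $\tau_i\in S$.
\begin{itemize}
\item $\up_S(w,A)$: every $v_n$ is one fixed witness, and these $i$-children are firm.
\item $\cl_S(w,A)$: each member of $\E_S[w]$ contains all but finitely many $v_n$, and each tracked member contains all of them. This is possible since $\E_S[w]$ is countable.
\item $\ext_S(w,A)$: choose a witness $X$, and choose the $v_n$ as in the previous clause, but inside $X\cap A$. These children are put into $J_i$, where $i$ is the kind of $X$.
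\end{itemize}
There are finitely many such statements, and at least one, so the sequences can be interleaved. The root gets two further children for each $v\in W$, both mapped to $v$, and lying in no $G_i$ or $J_i$. In particular, $\pi$ is surjective.

\paragraph{Three properties.} For each kind $i$:
\begin{enumerate}
\item[(a)] $\pi^{-1}X$ is $i$-closed for every $X\in\E_i$.
\item[(b)] Each member of $\K_i$ is covered by finitely many sets $\pi^{-1}X$ with $X\in\E_i$.
\item[(c)] If $\pi(a)\in X\in\E_i$, there is $X^a\in\K_i$ with $a\in X^a\subseteq\pi^{-1}X$.
\end{enumerate}
Property (a) follows from the choice of the sequences. For (b), note that a tracked set of kind $i$ that contains the image of a node contains the images of all its $i$-children. So the nodes reached along $i$-children from $L_i$ map into $X_i$, those reached from $a\in H_i$ map into $X_{a,i}$, and those reached from a node of $J_i$ map into one of the finitely many witnesses of kind $i$ chosen at its parent. For (c), intersect $\pi^{-1}X$ with the region of $\{a\}$.

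The labeling is admissible. Indeed, take finitely many points of $X_i$ that have all the colors in $\tau_i$. Each has two extra children of the root mapped to it. Let $R_0$ consist of the nodes reachable along $i$-children from the first copies, and $R_1$ of those reachable from the second copies. These sets are disjoint. For $Y\in\K_i$, both $Y\cup R_0$ and $Y\cup R_1$ are in $\K_i$. They have profile $\tau_i$ by (b), and their intersection is $Y$. It follows also that the same profiles occur in the tree model as in $\M$.

\paragraph{Comparing types.} Let $\pi(a)=w$, where $a$ may be the root.

If $\up_S(w,A)$ holds, a firm child is a witness at $a$. If $\cl_S(w,A)$ holds, then finitely many relevant closed sets containing $a$ share all but finitely many children in the corresponding sequence. Both converses follow from (c).

If some $X\in\E_i$ omits $w$, then (c), applied at the root, gives a member of $\K_i$ omitting $a$. If none does, then $a\in L_i$. So $\up$, $\cl$ and $\out$ have the same values at $a$ and at $w$.

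Suppose that $\ext_S(w,A)$ holds, with chosen witness $X$ of kind $i$. Intersect $\pi^{-1}X$ with the region of the children of $a$ in $J_i$. The result is in $\K_i$, omits $a$, and contains the whole corresponding sequence. So $\ext_S(a,A)$ holds.

The converse is trivial for the root, and it also holds when $w$ is named. To see this, suppose that $\ext_S(w,A)$ fails, and that $Y\in\K_i$ omits $a$, where $\tau_i\in S$. Then $a\notin L_i$. Since $w$ is named, {\em every} set of kind $i$ omits $w$. By (b), $\pi$ maps $Y$ into the union of finitely many such sets. As $\ext_S(w,A)$ fails, there is a finite $f\subseteq\E_S[w]$ such that $A\cap\bigcap f$ misses this union. Then $Y\cap\bigcap_{X\in f}X^a$ misses the block $A$, so $Y$ is no witness at $a$.

\paragraph{Correctness.} We check the truth clauses as in Lemma~\ref{good}. The Boolean conditions on blocks transfer because the same colors occur. The clauses for $\nl$ and $[U]$ transfer by items 1 and 2 of Lemma~\ref{clauses}. The clause for $[E]$ transfers by item 4, because $\varphi$ is tame.

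By item 3, not being best is a positive condition on $\cl$, $\out$ and $\ext$. So a node whose image is not best in a context is not best there either, and true belief formulas stay true. A node mapped to a named point has the same type as that point, so false belief formulas stay false. Thus the coloring is correct, and $A_\varphi\ne\varnothing$.
\end{proof}

\subsection{Classification theorem}

\begin{theorem}\label{thm-dec}
Over the class of all models:
\begin{enumerate}
\item Validity is decidable for the tame formulas of $\L_U[!,+,\Uparrow,-,\#]$.
\item Validity for $\L_U[O]$ is decidable if $O$ omits removal or combination, and it is $\Sigma^0_1$-complete otherwise.
\item Validity for $\L[!,+,\Uparrow,-]$ is decidable, and for $\L[!,+,\Uparrow,-,\#]$ it is $\Sigma^0_1$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
To decide whether a tame formula is satisfiable, apply Lemma~\ref{rabin} to each of its good descriptions and each choice of kinds within the bound of Lemma~\ref{tree}. This proves item 1. The other items follow from item 1 and Theorems~\ref{thm-undec} and~\ref{thm-rep}.
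\end{proof}

\section{Concluding remarks}\label{concl}

Removal and combination each leave evidence logic decidable, even together with announcement, addition and upgrade. Sifting the results of a combination does not. It also separates the natural classes of models sharply: the full logic is recursively enumerable over all models, co-recursively enumerable over finite ones, and as complex as second-order logic over flat ones. Several cases lie outside our proofs.

\begin{itemize}
\item {\em Doing without unreliable evidence}: Theorem~\ref{thm-so} uses $[U]\bot$, and in its absence Theorem~\ref{thm-undec} uses upgrade. Is $\L[\Uparrow,-,\#]$ recursively enumerable over flat models? Is $\L[-,\#]$ decidable?

\item {\em Complexity}: Our decision procedure relies on Rabin's theorem and gives no useful bound. What is the complexity of the tame fragment, and is it decidable over flat or finite models?

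\item {\em Proof theory}: Theorem~\ref{thm-rep} enumerates the validities through first-order logic. It does not provide a natural modal calculus.

\item {\em Non-uniform evidence}: When evidence varies between worlds, the plausibility order of \cite{vBFP} draws on all of it, while combination acts at each world separately. Our proofs use the same family for both, so these models need a separate analysis.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBOS} A. Baltag, N. Bezhanishvili, A. \"Ozg\"un and S. Smets. Justified belief, knowledge, and the topology of evidence. {\em Synthese} 200, 2022.

\bibitem{BGG} A. Baltag, M. Gattinger and D. Gomes. Virtual group knowledge and group belief in topological evidence models. arXiv:2509.00184, 2025. For domino problems, see E. B\"orger, E. Gr\"adel and Y. Gurevich, {\em The Classical Decision Problem}, Springer, 1997.

\bibitem{BO} A. Baltag and A. Occhipinti Liberman. Evidence logics with relational evidence. arXiv:1706.05905, 2017.

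\bibitem{INL} J. van Benthem, N. Bezhanishvili, S. Enqvist and J. Yu. Instantial neighbourhood logic. {\em Review of Symbolic Logic} 10, 2017.

\bibitem{vBFP12} J. van Benthem, D. Fern\'andez-Duque and E. Pacuit. Evidence logic: a new look at neighborhood structures. {\em Advances in Modal Logic} 9, 2012.

\bibitem{vBFP} J. van Benthem, D. Fern\'andez-Duque and E. Pacuit. Evidence and plausibility in neighborhood structures. {\em Annals of Pure and Applied Logic} 165:106--133, 2014. arXiv:1307.1277.

\bibitem{vBP} J. van Benthem and E. Pacuit. Dynamic logics of evidence-based beliefs. {\em Studia Logica} 99:61--92, 2011.

\bibitem{Berger} R. Berger. The undecidability of the domino problem. {\em Memoirs of the American Mathematical Society} 66, 1966.

\bibitem{FvD} T. French and H. van Ditmarsch. Undecidability for arbitrary public announcement logic. {\em Advances in Modal Logic} 7, 2008.

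\bibitem{Frink} O. Frink. Topology in lattices. {\em Transactions of the American Mathematical Society} 51, 1942.

\bibitem{GK} Y. Gurevich and I. Koryakov. Remarks on Berger's paper on the domino problem. {\em Siberian Mathematical Journal} 13, 1972.

\bibitem{Hintikka} J. Hintikka. Reductions in the theory of types. {\em Acta Philosophica Fennica} 8, 1955.

\bibitem{Johnson} J. S. Johnson. Nonfinitizability of classes of representable polyadic algebras. {\em Journal of Symbolic Logic} 34, 1969.

\bibitem{Maddux} R. Maddux. The equational theory of $CA_3$ is undecidable. {\em Journal of Symbolic Logic} 45, 1980.

\bibitem{MM} J. Miller and L. Moss. The undecidability of iterated modal relativization. {\em Studia Logica} 79, 2005.

\bibitem{Rabin} M. O. Rabin. Decidability of second-order theories and automata on infinite trees. {\em Transactions of the American Mathematical Society} 141, 1969.

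\bibitem{Thomason} S. K. Thomason. Reduction of second-order logic to modal logic. {\em Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 21, 1975.

\bibitem{VK} F. Van De Putte and D. Klein. Pooling modalities and pointwise intersection: axiomatization and decidability. {\em Studia Logica} 109, 2021.

\end{thebibliography}

\end{document}
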